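\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\cal E}}
\newcommand{\T}{{\cal T}}
\newcommand{\Nl}{{\cal N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Generalized eigenfunctions of relativistic Schr\"odinger operators:
the sharp range for the far-field asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=\sqrt{-\Delta}+V(x)$ on $\R^3$, where $|V(x)|\le C\jb{x}^{-\sigma}$ and
$\sigma>2$. Umeda proved that the generalized eigenfunctions of $H$ are
asymptotically a plane wave plus a spherical wave if $\sigma>3$ and the energy
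is not an eigenvalue. We remove the condition on the energy, and we show that
positive eigenvalues do occur, even for $V\in C_0^\infty$. For each
$1\le p\le\infty$ we then prove that the asymptotic formula holds in $L^p$ of
the direction, for all such $V$, if and only if
\[
\sigma>\max\Big\{\frac{13}{6},\ \frac73-\frac1{3p},\ 3-\frac2p\Big\},
\]
and we find the optimal exponent of the remainder. If $\sigma>12/5$, the
formula holds pointwise along almost every ray.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the operator
\[
H=H_0+V(x),\qquad H_0=\sqrt{-\Delta},\qquad x\in\R^3,
\]
with $V(x)=O(|x|^{-\sigma})$. We ask for which $\sigma$, and at which energies,
its generalized eigenfunctions split at infinity into a plane wave and a
spherical wave.

We first recall what is known. For $-\Delta+V$, Ikebe \cite{Ikebe} obtained this
splitting for $\sigma>3$. For $H$, Umeda \cite{Umeda} constructed generalized
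eigenfunctions $\varphi^\pm(x,k)$ when $\sigma>2$ and $|k|>0$ is not an
eigenvalue, and proved that they are bounded and continuous. Since
$\varphi^+(x,k)=\overline{\varphi^-(x,-k)}$, we discuss only the outgoing one,
$\varphi=\varphi^-$. Define the remainder $\E$ by
\begin{gather}
\varphi(r\omega,k)=e^{ir\omega\cdot k}
+\frac{e^{i|k|r}}{r}\big\{f(\omega,k)+\E(r,\omega,k)\big\},
\qquad r>0,\ \omega\in\Sp,\label{eq:E}\\
f(\omega,k)=-\frac{|k|}{2\pi}\int e^{-i|k|\omega\cdot y}\,V(y)\varphi(y,k)\,dy .
\label{eq:f}
\end{gather}
The main theorem of \cite{Umeda}, Theorem 10.2, states that $\E\to0$ uniformly
in $\omega$ if $\sigma>3$ and $|k|$ is not an eigenvalue. The rate is
$r^{-(\sigma-3)/2}$, $r^{-1}\log r$ or $r^{-1}$ according as $\sigma<5$,
$\sigma=5$ or $\sigma>5$.

The theory has since been carried to other dimensions by Umeda and Wei
\cite{UW,Wei}, again away from the eigenvalues, and to other powers of the
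Laplacian in \cite{ZHZ,ZCV}. For $2<\sigma\le3$ the integral (\ref{eq:f}) still
converges in $L^2(\Sp)$, and the Agmon--H\"ormander theory \cite{AH} gives an
asymptotic formula after averaging in the radius:
\begin{equation}
\frac1R\int_1^R\|\E(r,\cdot,k)\|_{L^2(\Sp)}^2\,dr\to0\qquad(R\to\infty).
\label{eq:av}
\end{equation}
Limits in $L^2(\Sp)$ without averaging were studied for the Schr\"odinger
equation by Sait\=o \cite{Saito}. We know of no earlier determination of the
decay of $V$ that such a limit requires.

Our results are expressed through the exponents
\begin{equation}
s_p=\begin{cases}
13/6&\text{if }1\le p\le2,\\
7/3-1/(3p)&\text{if }2\le p\le5/2,\\
3-2/p&\text{if }5/2\le p\le\infty,
\end{cases}
\qquad t_p=\max\Big\{2,\ 3-\frac2p\Big\}.
\label{eq:sp}
\end{equation}

\begin{description}
\item[\rm(a)] For $\sigma>2$, $\varphi$ extends continuously to all $k\ne0$
(Theorem \ref{thm:all}). The excluded energies can really be present: $H$ may
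have a positive eigenvalue with $V\in C_0^\infty$ (Theorem \ref{thm:emb}).
\item[\rm(b)] If $\sigma>s_p$, then $\|\E(r,\cdot,k)\|_{L^p(\Sp)}\to0$ for every
$k\neq0$. It is $O(r^{-\gamma+\eps})$ for every $\eps>0$, where
\begin{equation}
\gamma=\gamma(\sigma,p)=\min\Big\{\sigma-s_p,\ \frac{\sigma-t_p}2,\ 1\Big\}
\label{eq:gamma}
\end{equation}
(Theorem \ref{thm:main}). The case $p=\infty$ of that theorem is Umeda's
estimate, now at all positive energies.
\item[\rm(c)] For every $p$, convergence can fail when $\sigma=s_p$, and the
exponent $\gamma$ cannot be increased (Theorem \ref{thm:opt}).
\item[\rm(d)] If $\sigma>12/5$, then $\E(r,\omega,k)\to0$ for almost every
$\omega$ (Theorem \ref{thm:ae}).
\end{description}

In particular, the averaging in (\ref{eq:av}) can be dropped exactly when
$\sigma>13/6$, and uniform convergence holds exactly when $\sigma>3$. We do not
claim that $12/5$ in (d) is optimal.

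The obstruction below $p=5/2$ comes from waves that graze the sphere $|x|=r$.
The resulting loss of $1/6$ is familiar from trace estimates on curved
hypersurfaces \cite{Tataru}. The work closest to our main estimate, Theorem
\ref{thm:sphere}, is that of Bennett and Seeger \cite{BS} on the Fourier
extension operator on large spheres. The exponent $5/2$ appears there, and we
follow the same scheme of splitting dyadically in the grazing angle and
balancing an $L^2$ bound against an $L^4$ bound. Their estimates are in terms of
Lebesgue norms of the density on $\Sp$. Our density is the Fourier transform of
a bounded source, and its Lebesgue norms are too large to give (b). We use
instead the fact that a bounded source cannot concentrate in a tube.

\medskip
{\bf Assumption.} $V$ is real-valued and measurable, and
\begin{equation}
|V(x)|\le C\jb{x}^{-\sigma},\qquad\sigma>2.\label{eq:V}
\end{equation}

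The paper is arranged as follows. Section 2 constructs $\varphi$ at all positive
energies, and Section 3 gives the embedded eigenvalue. Section 4 contains the
estimate on large spheres. In Section 5 we apply it to the far field of a
source supported in a ball. Section 6 proves (b) and (d), and Section 7 proves
(c). Two elementary inequalities are proved in the Appendix.

\medskip
{\bf Notation.} We write $\jb x=(1+|x|^2)^{1/2}$, $e_k(x)=e^{ix\cdot k}$,
$B_N=\{|x|\le N\}$, $S_r=\{|x|=r\}$ and $L^{2,s}=\jb{x}^{-s}L^2(\R^3)$. The space
of bounded continuous functions on $\R^3$ is $C_b$. The symbol $\|\cdot\|_p$
always denotes the norm of $L^p(\Sp)$, and $A\lesssim B$ means $A\le CB$. For
$\theta\in\Sp$ we put $z_\theta=z-(z\cdot\theta)\theta$. The unitary Fourier
transform of $u$ is $\hat u$. We also set
\[
\tilde u(\theta)=\int_{\R^3}e^{-i\theta\cdot y}u(y)\,dy\quad(\theta\in\Sp),
\qquad Eh(x)=\int_{\Sp}e^{ix\cdot\theta}h(\theta)\,d\theta .
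\]
We shall use the Agmon--H\"ormander inequality \cite{AH} and its dual: if $B$ is
a ball of radius $R\ge1$ and $u$ is supported in $B$, then
\begin{equation}
\int_B|Eh|^2\,dx\lesssim R\,\|h\|_2^2,\qquad
\|\tilde u\|_2^2\lesssim R\,\|u\|_{L^2}^2.\label{eq:AH}
\end{equation}

\section{Generalized eigenfunctions at all positive energies}

In this section we solve the Lippmann--Schwinger equation with no condition on
the energy. For $\lambda>0$ the limit $G_\lambda=(H_0-\lambda-i0)^{-1}$ exists in
the norm of operators from $L^{2,s}$ to $L^{2,-s}$, $s>1/2$
\cite[Theorem 3.1]{Umeda}. The identity
$(H_0-z)^{-1}=2z(-\Delta-z^2)^{-1}+(H_0+z)^{-1}$ and the Poisson kernel show that
$G_\lambda$ is the convolution with
\begin{equation}
g_\lambda(x)=\frac{\lambda}{2\pi}\frac{e^{i\lambda|x|}}{|x|}+q_\lambda(x),\qquad
q_\lambda(x)=\frac1{\pi^2}\int_0^\infty\frac{e^{-\lambda t}\,t\,dt}{(t^2+|x|^2)^2}.
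\label{eq:g}
\end{equation}
This is the kernel computed in \cite[Theorem 4.1]{Umeda}. From the integral we get
\begin{equation}
\frac1{2\pi^2|x|^2}-\frac{\lambda}{4\pi|x|}\le q_\lambda(x)\le
\min\Big\{\frac1{2\pi^2|x|^2},\ \frac1{\pi^2\lambda^2|x|^4}\Big\},\qquad q_\lambda>0.
\label{eq:q}
\end{equation}
Put $\Nl_\lambda=\ker(H-\lambda)$. We shall see that $\Nl_\lambda\subset L^1$.

\begin{thm}\label{thm:all}
For every $k\ne0$ the equation
\begin{equation}
\varphi=e_k-G_{|k|}V\varphi\label{eq:LS}
\end{equation}
has exactly one bounded solution $\varphi(\cdot,k)$ such that
$\int\varphi\,\overline\psi\,dx=0$ for all $\psi\in\Nl_{|k|}$. The map
$k\mapsto\varphi(\cdot,k)-e_k$ is continuous from $\R^3\setminus\{0\}$ to $C_b$.
\end{thm}

If $\Nl_{|k|}=\{0\}$, this solution is Umeda's $\varphi^-$, by
\cite[Theorems 8.2 and 9.1]{Umeda}. In all cases it satisfies
$(H-|k|)\varphi=0$ in ${\cal S}'$, by \cite[Lemmas 6.3 and 8.1]{Umeda}.

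We need three lemmas. Fix $a\in(1,3/2)$ with $a\sigma>3$, and let
${\cal X}=L^a\cap L^\infty$. Then $V\in{\cal X}$.

\begin{lem}\label{lem:comp}
If $w\in{\cal X}$, then $|g_\lambda|*|w|$ is bounded. The operator
$G_\lambda:{\cal X}\to C_b$ is norm continuous in $\lambda>0$, and $G_\lambda V$
is compact on $C_b$.
\end{lem}

\pf Let $a'>3$ be the exponent dual to $a$. The parts of $g_\lambda$ inside and
outside $B_1$ lie in $L^1$ and $L^{a'}$ respectively, and depend continuously on
$\lambda$ in these spaces. H\"older's inequality gives the first two assertions.
By continuity of translations, $G_\lambda$ maps bounded sets of ${\cal X}$ to
equicontinuous sets. If $V$ has compact support, then also
$|G_\lambda Vv(x)|\lesssim\jb x^{-1}\|v\|_{L^\infty}$, so $G_\lambda V$ is compact
by the Arzel\`a--Ascoli theorem. Finally, $V1_{B_R}\to V$ in ${\cal X}$. \qed

The next lemma is a version of Agmon's division argument \cite{Agmon}.

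\begin{lem}\label{lem:div}
Let $m\in\{0,1,2\}$ and $w\in L^{2,m+1}$. Then $\hat w/(|\xi|-\lambda)\in L^2$ if
and only if the trace of $\hat w$ on $S_\lambda$ vanishes. In that case this
quotient is the Fourier transform of $G_\lambda w$, and $G_\lambda w\in L^{2,m}$.
\end{lem}

\pf For $\rho$ near $\lambda$ we have
\[
\frac{\hat w(\rho\theta)-\hat w(\lambda\theta)}{\rho-\lambda}
=\int_0^1(\partial_\rho\hat w)\big((\lambda+t(\rho-\lambda))\theta\big)\,dt .
\]
The integrand has $H^m$ norm $O(t^{-1/2})$ near $S_\lambda$, so the left side is
in $H^m$ there. This proves the equivalence. Away from $S_\lambda$,
multiplication by $(|\xi|-\lambda)^{-1}$ preserves $H^m$. Indeed, its first
derivatives are bounded and its second derivatives are $O(|\xi|^{-1})$, which
Hardy's inequality controls. Dominated convergence in
$\hat w/(|\xi|-\lambda-i\mu)$, $\mu\downarrow0$, identifies the quotient. \qed

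\begin{lem}\label{lem:ker}
For $\lambda>0$ we have $\Nl_\lambda=\{v\in L^\infty:v+G_\lambda Vv=0\}$. This
space has finite dimension and is contained in $L^{2,2}\subset L^1$.
\end{lem}

\pf Let $v\in L^\infty$ satisfy $v=-G_\lambda w$ with $w=Vv$. Then $w\in L^{2,s}$
for some $s\in(1/2,1)$. Hence $v\in L^{2,-s}$ and $w\in L^{2,1}$. As $V$ is real,
\[
\pi\int_{S_\lambda}|\hat w|^2\,dS={\rm Im}\int(G_\lambda w)\,\overline w\,dx
=-{\rm Im}\int V|v|^2\,dx=0 .
\]
By Lemma \ref{lem:div}, $v\in L^2$ and $(|\xi|-\lambda)\hat v=-\hat w$. Thus
$v\in\Nl_\lambda$.

Conversely, let $v\in\Nl_\lambda$. Then $w=Vv\in L^{2,2}$, and Lemma
\ref{lem:div} gives $v=-G_\lambda w\in L^{2,1}$. Therefore $w\in L^{2,3}$, and the
same lemma gives $v\in L^{2,2}$. Since $v\in H^1\subset L^6$, we have
$w\in L^1\cap L^6$. As $g_\lambda\in L^\infty+L^{6/5}$, $v$ is bounded. The
dimension is finite by Lemma \ref{lem:comp}. \qed

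\noindent{\bf Proof of Theorem \ref{thm:all}.}
Uniqueness follows from Lemma \ref{lem:ker}. For existence we add the
eigenprojection to $H$, a device used in \cite{AHS}. Fix $\lambda_0>0$ and a real
orthonormal basis $\{\psi_j\}$ of $\Nl_{\lambda_0}$, possibly empty. Put
\[
\Pi v=\sum_j\psi_j\int v\psi_j\,dx,\qquad K_\lambda=G_\lambda(V+\Pi).
\]
By Lemmas \ref{lem:comp} and \ref{lem:ker}, $K_\lambda$ is compact on $C_b$ and
norm continuous in $\lambda$.

Let $\lambda=|k|$ with $|\lambda-\lambda_0|<1$, and let $c\in\{0,1\}$. We claim that
\begin{equation}
v\in C_b,\quad v+K_\lambda v=c\,e_k\quad\Longrightarrow\quad\Pi v=0.\label{eq:claim}
\end{equation}
Put $b=(H_0-\lambda)\psi_j=(\lambda_0-\lambda-V)\psi_j\in L^1\cap L^{2,1}$. By
Lemma \ref{lem:div}, $\int e_kb\,dx=0$ and $G_\lambda b=\psi_j$. Multiply the
equation by $b$ and integrate. Fubini's theorem applies by Lemma \ref{lem:comp},
and $g_\lambda$ is even, so
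\[
\int v\,(\lambda_0-\lambda-V)\psi_j\,dx=-\int(Vv+\Pi v)\,\psi_j\,dx .
\]
This says that $(1+\lambda_0-\lambda)\int v\psi_j\,dx=0$, which proves
(\ref{eq:claim}).

If $v+K_{\lambda_0}v=0$, then $\Pi v=0$ by (\ref{eq:claim}). Lemma \ref{lem:ker}
then gives $v\in\Nl_{\lambda_0}$, so $v=0$. Hence $I+K_\lambda$ is invertible for
$\lambda$ near $\lambda_0$. For such $\lambda\ne\lambda_0$ we have
$\Nl_\lambda=\{0\}$, because its elements are annihilated by $\Pi$ and therefore
by $I+K_\lambda$. For $|k|$ near $\lambda_0$ set
\[
\varphi(\cdot,k)=(I+K_{|k|})^{-1}e_k=e_k-(I+K_{|k|})^{-1}G_{|k|}(V+\Pi)e_k .
\]
By (\ref{eq:claim}), $\Pi\varphi=0$. So $\varphi$ solves (\ref{eq:LS}) and
satisfies the orthogonality condition. Continuity holds because
$k\mapsto(V+\Pi)e_k$ is continuous with values in ${\cal X}$. \qed

\section{An embedded eigenvalue}

Kato's theorem excludes positive eigenvalues of $-\Delta+V$ under (\ref{eq:V}).
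We show here that it has no analogue for $H$. Relativistic examples with slowly
decaying potentials are given in \cite{LS}, criteria for absence in \cite{ILS},
and compactly supported examples for higher order differential operators in
\cite{FSWY}. We place a source on a nodal sphere of the radial wave, in the
spirit of McIver's trapped water waves \cite{McIver}.

\begin{thm}\label{thm:emb}
For each $\lambda>0$ there is a radial $V\in C_0^\infty(\R^3)$, $V\le0$, such that
$\lambda$ is an eigenvalue of $H$.
\end{thm}

\pf By scaling we may take $\lambda=1$. Let $\beta\in C_0^\infty((-1,1))$ be even,
nonnegative and not zero. For small $\eta>0$ put
$b(x)=|x|^{-1}\beta((|x|-\pi)/\eta)$. On $S_1$, $\hat b$ is a multiple of
$\int\beta((\rho-\pi)/\eta)\sin\rho\,d\rho=0$. Hence $\hat b/(|\xi|-1)$ is real,
radial, bounded and rapidly decreasing. It follows that $\psi=G_1b$ is real,
radial, smooth and in $H^1$, and that $(H_0-1)\psi=b$.

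By (\ref{eq:g}) and (\ref{eq:q}), ${\rm Re}\,g_1(x)\ge(2\pi^2|x|^2)^{-1}-|x|^{-1}$.
Moreover,
\[
\int_{S_\rho}\frac{dS(y)}{|x-y|^2}=\frac{2\pi\rho}{|x|}\log\frac{|x|+\rho}{||x|-\rho|},
\qquad\int_{S_\rho}\frac{dS(y)}{|x-y|}\le4\pi\rho .
\]
Thus $\psi(x)\ge\eta\,(c\log(1/\eta)-C)$ when $||x|-\pi|\le\eta$, with $c>0$. For
small $\eta$, $\psi$ is therefore positive on the support of $b$. Let $V=-b/\psi$
there and $V=0$ elsewhere. Then $H\psi=\psi$. \qed

\section{Estimates on large spheres}

This section is devoted to the following theorem.

\begin{thm}\label{thm:sphere}
Let $\eps>0$, $N\ge1$, $0<r\le4N$ and $|u|\le1_{B_N}$. Then $F=E\tilde u$ satisfies
\[
\int_{S_r}|F|^2\,dS\le C_\eps N^{13/3+\eps},\qquad
\int_{S_r}|F|^{5/2}\,dS\le C_\eps N^{5+\eps}.
\]
\end{thm}

Since $F=4\pi\,(|x|^{-1}\sin|x|)*u$, we have
\begin{equation}
|F(x)|\lesssim N^2,\qquad\|\tilde u\|_2\lesssim N^2,\label{eq:triv}
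\end{equation}
the second bound by (\ref{eq:AH}). Put $L=N^{\eps/20}$. By (\ref{eq:triv}) we may
assume that $N$ is large and $r\ge8L^3$. We call a quantity negligible if it is
$O(N^{-m})$ for every $m$.

\medskip
{\it Decomposition by the grazing angle.}
Let $\delta_0\le1$ be the power of $2$ with $L^3\le\delta_0^3r<8L^3$. Every
$\delta\ge\delta_0$ satisfies
\begin{equation}
\delta^{-2}\le L^{-3}\delta r.\label{eq:scale}
\end{equation}
For each dyadic $\delta\in[\delta_0,1]$, divide $S_r$ into the Voronoi cells of a
maximal $\frac12\delta^{-2}$-separated set. Let $n_\delta(x)$ be the outer unit
normal at the center of the cell containing $x$. Then
$|n_\delta(x)-x/r|\le L^{-3}\delta$.

Take a real $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on
$[2,\infty)$. Put $a_\delta^\pm(x,\theta)=\eta(\pm n_\delta(x)\cdot\theta/\delta)$.
Since $a_1^\pm=0$,
\begin{equation}
1=(1-a_{\delta_0}^+-a_{\delta_0}^-)+
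\sum_\pm\sum_{\delta_0\le\delta\le1/2}(a_\delta^\pm-a_{2\delta}^\pm).\label{eq:part}
\end{equation}
Let $b(x,\theta)$ be one of these $O(\log N)$ terms, and let $\delta$ be its
parameter; for the first term $\delta=\delta_0$. We shall estimate
\[
F_b(x)=\int_{\Sp}e^{ix\cdot\theta}\,b(x,\theta)\,\tilde u(\theta)\,d\theta,
\qquad x\in S_r .
\]

Intersecting the cells of the scales involved in $b$, we obtain a partition of
$S_r$ into $O(r^2)$ sets $P$ of diameter at most $\delta^{-2}$, on each of which
$b(x,\theta)=b_P(\theta)$ does not depend on $x$. For $t\ge1$, a ball of radius
$t\delta^{-2}$ meets $O(t^3)$ of them. Choose $x_P=r\omega_P\in P$. Then
$|\nabla^jb_P|\lesssim_j\delta^{-j}$, and $|\omega_P\cdot\theta|\le5\delta$ on
${\rm supp}\,b_P$. Moreover, one of the following holds:
\begin{description}
\item[\rm(G)] $\delta=\delta_0$;
\item[\rm(T)] $\pm\omega_P\cdot\theta\ge\delta/2$ on ${\rm supp}\,b_P$, with the
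same sign for all $P$.
\end{description}

For each $P$ use orthonormal coordinates $(x',x_3)$ with origin $x_P$ and third
axis $\omega_P$. On $P$ we have $|x'|\le\delta^{-2}$ and
$|x_3|\le\delta^{-4}/(2r)\le\delta^{-1}$. Fix a Schwartz function $w$ with
$|w|\ge1$ on $B_2$ and ${\rm supp}\,\hat w\subset B_1$. Define
\begin{gather*}
w_P(x)=w(\delta^2x',\delta x_3),\qquad U_P=w_P\,E(b_P\tilde u),\\
Q_P=\{|x'|\le L\delta^{-2},\ |x_3|\le L\delta^{-1}\}.
\end{gather*}
Then $|F_b|\le|U_P|$ on $P$, and the integral of $|w_P|^2$ outside $Q_P$ is
negligible. In the dual coordinates, $\hat U_P$ is supported in
\begin{equation}
\Omega_\delta=\big\{\xi:\ |\xi_3|\le6\delta,\ \ ||\xi'|-1|\le26\delta^2\big\}.
\label{eq:Omega}
\end{equation}

\begin{lem}\label{lem:orth}
We have $\sum_P\|U_P\|_{L^2}^2\lesssim L^{13}\delta^{-2}N^4$.
\end{lem}

\pf Define $T_P:L^2(\Sp)\to L^2(Q_P)$ by $T_Ph=E(b_Ph)$. By (\ref{eq:AH}),
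$\|T_P\|^2\lesssim L\delta^{-2}$. The kernel of $T_PT_{P'}^*$ is
$E(b_Pb_{P'})(z)$, where $z=x-y$, $x\in Q_P$, $y\in Q_{P'}$. We claim that it is
negligible if
\[
d:=|x_P-x_{P'}|\ge L^4\delta^{-2}.
\]
In that case $d/2\le|z|\le2d$. By Lemma \ref{lem:nsp} it suffices to show that
$|z_\theta|\ge\delta d/10$ on ${\rm supp}\,b_Pb_{P'}$.

In case (G), $|z\cdot\theta|\le10\delta r+4L\delta^{-2}\le84L^3\delta^{-2}\le84d/L$,
and the claim follows.

In case (T), put $\nu=\omega_P+\omega_{P'}$. Then $|\nu\cdot\theta|\ge\delta$ and
$(x_P-x_{P'})\cdot\nu=0$. Writing $\nu=2\omega_P+(\omega_{P'}-\omega_P)$ and using
(\ref{eq:scale}), we find
\[
|(x-x_P)\cdot\nu|\le2L\delta^{-1}+2L\delta^{-2}\,d/r\le4L^{-2}\delta d .
\]
The same bound holds for $(y-x_{P'})\cdot\nu$. Hence
$\delta|z\cdot\theta|\le|z\cdot\nu|+2|z_\theta|\le8L^{-2}\delta d+2|z_\theta|$, and so
\[
\delta d/2\le\delta|z|\le8L^{-2}\delta d+3|z_\theta| .
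\]
The claim follows again.

For each $P$ there remain $O(L^{12})$ sets $P'$. Schur's test for the operator
matrix $(T_PT_{P'}^*)$ gives
$\sum_P\|T_Ph\|^2\lesssim L^{13}\delta^{-2}\|h\|_2^2$. We take $h=\tilde u$ and use
(\ref{eq:triv}). \qed

The next lemma is the place where the pointwise bound on $u$ is essential.

\begin{lem}\label{lem:tube}
For all $P$ and $\xi_0\in\R^3$ we have
$\int_{|\xi-\xi_0|\le\delta}|\hat U_P|^2\,d\xi\lesssim L^3N^4$.
\end{lem}

\pf Since $\hat w_P$ is supported in $B_{2\delta}$, only those $\theta$ with
$|\theta-\xi_0|\le3\delta$ contribute. We may assume that there is one, say
$\theta_0$. Take a bump function $\chi$ of scale $\delta$, equal to $1$ for
$|\theta-\theta_0|\le6\delta$ and supported where $|\theta-\theta_0|\le7\delta$.
By Plancherel's theorem the integral is at most
$\|w_PE(\chi b_P\tilde u)\|_{L^2}^2$. Up to a negligible error, this is
$\lesssim\int_{Q_P}|E(\chi b_P\tilde u)|^2\,dx$.

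Let $T$ be the set of $y\in B_N$ within distance $L\delta N$ of the line
$x_P+\R\theta_0$. Write $u=u_1+u_2$ with $u_1=1_Tu$. Using both parts of
(\ref{eq:AH}), we obtain
\[
\int_{Q_P}|E(\chi b_P\tilde u_1)|^2\,dx\lesssim L\delta^{-2}\cdot N\cdot|T|
\lesssim L^3N^4 .
\]
Next, $E(\chi b_P\tilde u_2)=E(\chi b_P)*u_2$. Let $x\in Q_P$, $y\in B_N\setminus T$
and $z=x-y$. By (\ref{eq:scale}), $|x-x_P|\le\delta N$. Hence $|z|\le6N$ and
$|z_{\theta_0}|\ge(L-1)\delta N$. It follows that $|z_\theta|\ge L\delta N/2$ on
${\rm supp}\,\chi$. Since $\delta^2N\ge1$, Lemma \ref{lem:nsp} shows that
$E(\chi b_P)(z)$ is negligible. \qed

\noindent{\bf Proof of Theorem \ref{thm:sphere}.}
Each $P$ lies on a graph over the $x'$-plane with slope at most $1$. By
(\ref{eq:Omega}) and Bernstein's inequality in $x_3$, for $q=2,4$,
\[
\int_P|F_b|^q\,dS\lesssim\int_{\R^2}\sup_{x_3}|U_P|^q\,dx'
\lesssim\delta\,\|U_P\|_{L^q}^q .
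\]
Lemmas \ref{lem:L4} and \ref{lem:tube} give
$\|U_P\|_{L^4}^4\lesssim\delta^4L^4N^4\|U_P\|_{L^2}^2$. Summing over $P$ with
Lemma \ref{lem:orth}, we arrive at
\[
\int_{S_r}|F_b|^2\,dS\lesssim L^{13}\delta^{-1}N^4,\qquad
\int_{S_r}|F_b|^4\,dS\lesssim L^{17}\delta^3N^8 .
\]
Here $\delta^{-1}\lesssim N^{1/3}$. In H\"older's inequality the powers of
$\delta$ cancel:
\[
\int_{S_r}|F_b|^{5/2}\,dS\le\Big(\int_{S_r}|F_b|^2\,dS\Big)^{3/4}
\Big(\int_{S_r}|F_b|^4\,dS\Big)^{1/4}\lesssim L^{14}N^5 .
\]
It remains to add the $O(\log N)$ terms of (\ref{eq:part}). \qed

\section{Estimates on the far-field operators}

We now compare the outgoing Helmholtz wave produced by a source $u$ with its
far field. Put
\begin{equation}
{\cal A}_ru(\omega)=re^{-ir}\int\frac{e^{i|r\omega-y|}}{|r\omega-y|}\,u(y)\,dy,
\qquad\T_ru={\cal A}_ru-\tilde u .\label{eq:T}
\end{equation}

\begin{thm}\label{thm:T}
Let $\eps>0$, $1\le p\le\infty$, $N\ge1$ and $|u|\le1_{B_N}$. Then
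\begin{description}
\item[\rm(i)] $\|\tilde u\|_p\le CN^{t_p}$;
\item[\rm(ii)] $\|\T_ru\|_p\le CN^{t_p}\min\{1,N^2/r\}$ if $r\ge4N$;
\item[\rm(iii)] $\|\T_ru\|_p\le C_\eps N^{s_p+\eps}$ if $0<r\le4N$;
\item[\rm(iv)] $\big\|\sup_{r\ge1}|\T_ru|\,\big\|_2\le C_\eps N^{12/5+\eps}$.
\end{description}
\end{thm}

The proof uses two lemmas, in which $u$ and $N$ are as in the theorem. For
$0\le\kappa\le1/4$ define
\[
A_\kappa(\omega)=N^3\int\frac{e^{iN\Phi_\kappa(\omega,z)}}{|\omega-\kappa z|}\,u(Nz)\,dz,
\qquad
\Phi_\kappa(\omega,z)=\frac{\kappa|z|^2-2\omega\cdot z}{1+|\omega-\kappa z|}.
\]
For $\kappa>0$ we have $\Phi_\kappa=(|\omega-\kappa z|-1)/\kappa$. Thus
$A_{N/r}={\cal A}_ru$ and $A_0=\tilde u$.

\begin{lem}\label{lem:far}
We have $\|A_\kappa\|_p\lesssim N^{t_p}$ and
$\|\partial_\kappa A_\kappa\|_p\lesssim N^{t_p+1}$, uniformly in $\kappa$.
\end{lem}

\pf The case $p=\infty$ is clear. By H\"older's inequality it suffices to treat
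$p=2$. The phase is smooth in $(\kappa,\omega,z)$ for $|z|\le2$, and
$\nabla_z\Phi_\kappa=-(\omega-\kappa z)/|\omega-\kappa z|$. The differential of
this vector with respect to $\omega\in\Sp$ has rank $2$, because
$\omega\cdot(\omega-\kappa z)>0$.

We use H\"ormander's theorem \cite{Hor}: an operator on $L^2(\R^2)$ with kernel
$ae^{iN\Phi}$, where $a\in C_0^\infty$ and $\Phi$ is real and smooth with
nondegenerate mixed Hessian on ${\rm supp}\,a$, has norm $O(N^{-1})$. The bound is
uniform over compact families of such $a$ and $\Phi$. After a partition of unity,
we freeze a suitable coordinate of $z$ and apply the theorem. This gives
$\|A_\kappa\|_2\lesssim N^2$. The derivative $\partial_\kappa A_\kappa$ is a sum of
two integrals of the same form, one of them multiplied by $N$. \qed

\begin{lem}\label{lem:sup}
Put $u^\rho(y)=u(y/\rho)$ and $F^\rho=E\widetilde{u^\rho}$. There is a complex
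measure $\nu$ on $[1/2,3/2]$, of total variation $O(\log2N)$, such that
\[
\int\frac{e^{i|x-y|}}{|x-y|}\,u(y)\,dy=\int F^\rho(\rho x)\,d\nu(\rho)+O(1)
\quad\text{uniformly in }x\in\R^3 .
\]
\end{lem}

\pf Let $\chi\in C_0^\infty((-1/2,1/2))$ be even and equal to $1$ near $0$. Put
$J(t)=\int\chi(s)s^{-1}\sin(st)\,ds$. Then $J'$ is a Schwartz function, $J(0)=0$ and
$J(\infty)=\pi$. The odd function $\mu(s)=(\chi(s)-\chi(N^3s))/s$ has $L^1$ norm
$O(\log2N)$, and
\[
\int\mu(s)\sin((1+s)t)\,ds=\big(J(t)-J(t/N^3)\big)\cos t .
\]
Therefore, for $t>0$,
\[
\frac{e^{it}}t=i\,\frac{\sin t}t+\frac1\pi\int\mu(\rho-1)\frac{\sin\rho t}t\,d\rho
+O\Big(\frac1{t(1+t)^3}+\frac1{N^3}\Big).
\]
Set $t=|x-y|$ and integrate against $u(y)$. The error contributes $O(1)$, and
$\int|x-y|^{-1}\sin(\rho|x-y|)\,u(y)\,dy=(4\pi\rho^2)^{-1}F^\rho(\rho x)$. \qed

For (iv) only, we use the fractal restriction theorem of Du and Zhang \cite{DZ}.
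The following is the case $n=3$, $\alpha=2$ of its form for hypersurfaces with
positive second fundamental form, stated in \cite{Shayya}.

\begin{thm}[Du and Zhang]\label{thm:DZ}
Let $R\ge1$, and let $X\subset B_R$ be measurable with $|X\cap(x+B_s)|\le As^2$ for
all $x\in\R^3$ and $s\ge1$. Then
$\int_X|Eh|^2\,dx\le C_\eps AR^{2/3+\eps}\|h\|_2^2$ for every $\eps>0$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{thm:T}.}
Assertions (i) and (ii) follow from Lemma \ref{lem:far}, because
$\T_ru=A_{N/r}-A_0$.

For (iii), note that $|u^\rho|\le1_{B_{2N}}$ and $\rho r\le8N$. We apply Theorem
\ref{thm:sphere} and (\ref{eq:triv}) with $2N$ in place of $N$. They bound
$\|rF^\rho(\rho r\,\cdot)\|_p$ by constant multiples of
\[
N^{13/6+\eps}\quad(p=2),\qquad N^{11/5+\eps}\quad(p=5/2),\qquad N^3\quad(p=\infty).
\]
The exponent $s_p$ takes the values $13/6$, $11/5$, $3$ at these points. It is
affine in $1/p$ between them and constant for $p\le2$. H\"older's inequality
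therefore gives the bound $N^{s_p+\eps}$ for all $p$. Now (iii) follows from Lemma
\ref{lem:sup}, (i) and $t_p\le s_p$.

For (iv), put $R=4N^{6/5}$. By Lemma \ref{lem:far},
\[
\big\|\sup_{r\ge R}|\T_ru|\,\big\|_2^2
\le2\int_0^{N/R}\|A_\kappa-A_0\|_2\,\|\partial_\kappa A_\kappa\|_2\,d\kappa
\lesssim N^{24/5}.
\]
For $1\le r\le R$, Lemma \ref{lem:sup} and (i) reduce matters to
\begin{equation}
\int_{\Sp}\sup_{1/2\le r\le2R}|rEh(r\omega)|^2\,d\omega\lesssim R^{2/3+\eps}\|h\|_2^2,
\label{eq:max}
\end{equation}
applied to $h=\widetilde{u^\rho}$; note that $R^{2/3}N^4\lesssim N^{24/5}$.
Choose measurably an interval $I(\omega)=[j/2,(j+1)/2]$, $j\ge1$, containing a point
where the supremum is attained. Let $X=\{r\omega:r\in I(\omega)\}\subset B_{3R}$. By
the Sobolev inequality on $I(\omega)$, the left side of (\ref{eq:max}) is
$\lesssim\int_X(|Eh|^2+|\nabla Eh|^2)\,dx$. Every ray from the origin meets $X$ in
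length $1/2$, so polar coordinates give $|X\cap(x+B_s)|\lesssim s^2$. Since
$\partial_jEh=E(i\theta_jh)$, Theorem \ref{thm:DZ} proves (\ref{eq:max}). \qed

\section{Asymptotic behaviors of the generalized eigenfunctions}

We can now prove the asymptotic formula. Here $\varphi$ is the function of
Theorem \ref{thm:all}, and $\E$ and $f$ are given by (\ref{eq:E}) and (\ref{eq:f}).
By Theorem \ref{thm:T}(i) and $\sigma>2$, the integral (\ref{eq:f}) over $B_R$
converges in $L^2(\Sp)$ as $R\to\infty$; this defines $f$.

\begin{thm}\label{thm:main}
Let $1\le p\le\infty$, $\sigma>s_p$ and $\eps>0$. For every $k\ne0$ we have
$f(\cdot,k)\in L^p(\Sp)$, and for $r\ge1$
\[
\|\E(r,\cdot,k)\|_p\le Cr^{-(\sigma-s_p)+\eps}+C
\begin{cases}
r^{-(\sigma-t_p)/2}&\text{if }\sigma<t_p+2,\\
r^{-1}\log(1+r)&\text{if }\sigma=t_p+2,\\
r^{-1}&\text{if }\sigma>t_p+2.
\end{cases}
\]
The constant is uniform for $k$ in compact subsets of $\R^3\setminus\{0\}$. If
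$p\ge5/2$, the first term on the right can be omitted.
\end{thm}

\begin{thm}\label{thm:ae}
Let $\sigma>12/5$ and $k\ne0$. Then $\lim_{r\to\infty}\E(r,\omega,k)=0$ for almost
every $\omega\in\Sp$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $\lambda=|k|$ and $u(y)=(V\varphi)(y/\lambda)$. By Theorem \ref{thm:all},
$|u(y)|\lesssim\jb y^{-\sigma}$, locally uniformly in $k$. From (\ref{eq:g}) and
(\ref{eq:LS}) we get $f=-(2\pi\lambda^2)^{-1}\tilde u$ and
\begin{equation}
\E(r,\omega,k)=-\frac1{2\pi\lambda^2}\,\T_{\lambda r}u(\omega)
-re^{-i\lambda r}(q_\lambda*V\varphi)(r\omega).\label{eq:ET}
\end{equation}
Split the convolution at $|y|=r/2$. By (\ref{eq:q}), $q_\lambda$ is integrable and
$O(|x|^{-4})$, so the convolution is $O(r^{-\sigma}+r^{-3})$. Hence the last term
of (\ref{eq:ET}) is $O(r^{-1})$, uniformly in $\omega$.

Write $u=\sum u_N$ over $N=1,2,4,\dots$, where $u_1=1_{B_1}u$ and the other $u_N$
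are the restrictions of $u$ to $B_N\setminus B_{N/2}$. Then
$|u_N|\lesssim N^{-\sigma}1_{B_N}$. Theorem \ref{thm:T}(i) gives $f\in L^p$. We may
assume $\eps<\sigma-s_p$, and then (ii) and (iii) give
\begin{equation}
\|\T_ru\|_p\lesssim\sum_{N>r/4}N^{s_p-\sigma+\eps}
+\sum_NN^{t_p-\sigma}\min\{1,N^2/r\}.\label{eq:sum}
\end{equation}
The two dyadic sums are bounded by the two terms in the theorem. If $p\ge5/2$,
then $s_p=t_p$, and for small $\eps$ the second term dominates the first. \qed

\noindent{\bf Proof of Theorem \ref{thm:ae}.}
By Theorem \ref{thm:T}(iv), the series $\sum_N\sup_{r\ge1}|\T_ru_N(\omega)|$
converges in $L^2(\Sp)$, hence almost everywhere. For each $N$,
$\T_ru_N(\omega)\to0$ by Theorem \ref{thm:T}(ii). Dominated convergence for the
series and (\ref{eq:ET}) finish the proof. \qed

\section{Optimality of the exponents}

In this section we show that neither the range nor the exponent in Theorem
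\ref{thm:main} can be improved.

\begin{thm}\label{thm:opt}
Let $1\le p\le\infty$, $\sigma\ge s_p$ and $k\ne0$, and let $\gamma\ge0$ be given by
{\rm(\ref{eq:gamma})}. There is a real $V\in C^\infty(\R^3)$ satisfying
{\rm(\ref{eq:V})} such that $|k|$ is not an eigenvalue of $H$ and
\[
\limsup_{r\to\infty}\,r^\gamma\,\|\E(r,\cdot,k)\|_p>0 .
\]
In particular, for $\sigma=s_p$ the remainder does not tend to $0$ in $L^p(\Sp)$.
\end{thm}

Another choice of amplitude would not restore convergence, since by (\ref{eq:av})
$f$ is the only possible limit.

We begin with sources in a single shell $Y_N=\{N/2<|y|<N\}$. For $K=\T_r$ or
$K={\cal A}_r$, let
\[
\|K\|_{N,p}=\sup\{\|Ku\|_p:\ u\in C_0^\infty(Y_N),\ |u|\le1\},
\]
and let $K'$ be the transpose of $K$. By duality,
$\|K\|_{N,p}\ge\|K'h\|_{L^1(Y_N)}/\|h\|_{p'}$. Suppose that $|h_j|=1_{P_j}$ for
finitely many disjoint sets $P_j\subset\Sp$. Taking $h=\sum\pm h_j$ and using
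Khintchine's inequality, we obtain
\begin{equation}
\|K\|_{N,p}\gtrsim\Big(\sum_j|P_j|\Big)^{1/p-1}
\int_{Y_N}\Big(\sum_j|K'h_j|^2\Big)^{1/2}dy .\label{eq:kh}
\end{equation}

\begin{lem}\label{lem:low1}
If $N$ is large and $r=N^2$, then $\|\T_r\|_{N,p}\gtrsim N^{t_p}$.
\end{lem}

\pf For $y\in Y_N$, Taylor's formula shows that the kernel of $\T_r$ is
\[
e^{-i\omega\cdot y}\big(e^{i|y_\omega|^2/(2N^2)}-1\big)+O(N^{-1}).
\]
Restrict $y$ by $|y_3|\le N/10$, and restrict $\omega$ to within $1/10$ of the
north pole. Then $|y_\omega|^2/(2N^2)\in[1/10,1/2]$, so the kernel has modulus at
least $1/20$. It varies by $O(c+N^{-1})$ on a cap of radius $c/N$. Fix a small
$c$, and take $J$ disjoint caps $P_j$ of this radius in that region, with
$h_j=1_{P_j}$. Then $|\T_r'h_j|\gtrsim N^{-2}$ for these $y$, and (\ref{eq:kh}) gives
\[
\|\T_r\|_{N,p}\gtrsim(JN^{-2})^{1/p-1}\,NJ^{1/2}.
\]
The choices $J=1$ and $J\sim N^2$ give $N^{3-2/p}$ and $N^2$. \qed

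\begin{lem}\label{lem:low2}
If $p<5/2$, $N$ is large and $r=N/3$, then $\|\T_r\|_{N,p}\gtrsim N^{s_p}$.
\end{lem}

\pf Since $t_p<s_p$, Theorem \ref{thm:T}(i) allows us to replace $\T_r$ by
${\cal A}_r$. Put $\delta=r^{-1/3}$ and let $m\in\{1,\delta^{-1}\}$. Write
$\vartheta$ for the polar angle and $\phi$ for the azimuth. Let $\omega_j\in\Sp$ run
through the points with
\[
\vartheta_j\in[\pi/8,\pi/4]\cap\delta{\mathbb Z},\qquad
\phi_j\in[0,1]\cap(\delta/m){\mathbb Z}.
\]
Their number is $J\sim m\delta^{-2}$. Let $v_j=\partial_\vartheta\omega$ at
$\omega_j$, the unit tangent to the meridian. With a small constant $c>0$, define
\begin{gather*}
P_j=\{|\vartheta-\vartheta_j|<c\delta,\ |\phi-\phi_j|<c\delta^2\},\qquad
h_j(\omega)=e^{ir\omega\cdot v_j}1_{P_j}(\omega),\\
T_j=\{y:\ 2r<|y|<3r,\ {\rm dist}(y,\,r\omega_j+\R_+v_j)<\delta r\}\subset Y_N .
\end{gather*}
The sets $P_j$ are disjoint, $|P_j|\sim\delta^3$ and $|T_j|\sim\delta^2N^3$.

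Let $\omega\in P_j$ and $\zeta=r(\omega-\omega_j)$. Then $|\zeta|=O(c\delta^{-2})$,
and the component of $\zeta$ orthogonal to $v_j$ is $O(c\delta^{-1})$. For
$y\in T_j$, the vector $y-r\omega_j$ has length $\sim r$ and makes an angle
$O(\delta)$ with $v_j$. Its unit vector $n$ therefore satisfies
\[
\zeta\cdot n=\zeta\cdot v_j+O(c),\qquad|\zeta_n|^2/r=O(c\delta).
\]
Consequently
\[
|y-r\omega|=|y-r\omega_j|-\zeta\cdot v_j+O(c)=|y-r\omega_j|-r\omega\cdot v_j+O(c).
\]
So the phase in ${\cal A}_r'h_j(y)$ is constant on $P_j$ up to $O(c)$. As
$r/|y-r\omega|\ge1/4$, we get $|{\cal A}_r'h_j|\gtrsim\delta^3$ on $T_j$.

A point of the ray $r\omega_j+\R_+v_j$ at distance $\rho$ from the origin has
azimuth $\phi_j$ and polar angle $\vartheta_j+\arccos(r/\rho)$. For the values of
$\rho$ that occur, this angle lies in $[\pi/4,3\pi/4]$. Hence a point $y\in T_j$
determines $\vartheta_j$ and $\phi_j$ up to $O(\delta)$, and
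$\sum_j1_{T_j}\lesssim m$. It follows that
\[
\int\Big(\sum_j1_{T_j}\Big)^{1/2}dy\gtrsim m^{-1/2}\sum_j|T_j|\sim m^{1/2}N^3 .
\]
By (\ref{eq:kh}), $\|{\cal A}_r\|_{N,p}\gtrsim(m\delta)^{1/p-1}\delta^3m^{1/2}N^3$.
This is $\sim N^{13/6}$ for $m=\delta^{-1}$, and $\sim N^{7/3-1/(3p)}$ for $m=1$. \qed

\noindent{\bf Proof of Theorem \ref{thm:opt}.}
By scaling we may assume $|k|=1$. We shall take $V=\eta W$ with $\eta>0$ so small
that $G_1V$ has norm less than $1$ on $C_b$. Then $1$ is not an eigenvalue, by
Lemma \ref{lem:ker}.

Suppose first that $\gamma<1$. If $\gamma=(\sigma-t_p)/2$, we use Lemma
\ref{lem:low1} with $r_N=N^2$. Otherwise $\gamma=\sigma-s_p$ and $p<5/2$, and we use
Lemma \ref{lem:low2} with $r_N=N/3$. In both cases we obtain, for all large dyadic
$N$, functions $W_N\in C_0^\infty(Y_N)$ with
\[
|W_N|\le N^{-\sigma},\qquad r_N^\gamma\,\|\T_{r_N}(W_Ne_k)\|_p\ge c_0>0 .
\]
Passing to the real or imaginary part and halving $c_0$, we may take $W_N$ real.

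Let $W=\sum\epsilon_NW_N$ with independent random signs $\epsilon_N$. The shells
are disjoint, so $W$ is smooth and $O(\jb x^{-\sigma})$. Reversing $\epsilon_N$
changes $\T_{r_N}(We_k)$ by $\pm2\T_{r_N}(W_Ne_k)$. Hence the event
\[
r_N^\gamma\,\|\T_{r_N}(We_k)\|_p\ge c_0
\]
has probability at least $1/2$. With probability at least $1/2$, infinitely many
of these events occur. Fix such a choice of signs.

By \cite[Theorem 10.1]{Umeda}, $\varphi-e_k=O(\jb x^{-\alpha})$ for some $\alpha>0$.
Thus $V(\varphi-e_k)=O(\jb x^{-\sigma-\alpha})$, and (\ref{eq:sum}), with
$\sigma+\alpha$ in place of $\sigma$, gives
$\|\T_r(V(\varphi-e_k))\|_p=o(r^{-\gamma})$. By (\ref{eq:ET}),
\[
\E(r,\cdot,k)=-\frac\eta{2\pi}\,\T_r(We_k)+o(r^{-\gamma})
\]
with the error measured in $L^p(\Sp)$. This proves the assertion.

Suppose now that $\gamma=1$. Take $0\le W\in C_0^\infty$, $W\ne0$. The last term of
(\ref{eq:ET}) is then $O(r^{-3})$, and Taylor's formula gives, uniformly in $\omega$,
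\[
\lim_{r\to\infty}r\,\T_r(V\varphi)(\omega)
=\int e^{-i\omega\cdot y}\Big(\omega\cdot y+\frac i2|y_\omega|^2\Big)V\varphi\,dy .
\]
The limit is continuous in $\omega$. Since $\varphi=e_k+O(\eta)$, its imaginary part
at $\omega=k$ is $\frac\eta2\int|y_k|^2W\,dy+O(\eta^2)$, which is positive for small
$\eta$. So the limit has nonzero $L^p$ norm. \qed

\appendix
\section{Appendix}

We prove the two inequalities used in Section 4. In both, $0<\delta\le1$.

\begin{lem}\label{lem:nsp}
Let $b\in C^\infty(\Sp)$ satisfy $|\nabla^jb|\le C_j\delta^{-j}$ for all $j$. Let
$D>0$, and suppose that $|z_\theta|\ge D\ge\delta|z|/20$ on ${\rm supp}\,b$. Then
$|Eb(z)|\le C_m'(\delta D)^{-m}$ for every $m$.
\end{lem}

\pf The tangent field $X=z_\theta/|z_\theta|^2$ satisfies $X(z\cdot\theta)=1$. All
$\theta$-derivatives of $z_\theta$ are $O(|z|)=O(D/\delta)$. Hence the derivatives of
$X$ of order $j$ are $O(D^{-1}\delta^{-j})$ on ${\rm supp}\,b$. We integrate by parts
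$m$ times along $X$. \qed

The second is a form of the $L^4$ argument of Fefferman and C\'ordoba \cite{Cor}.

\begin{lem}\label{lem:L4}
Let $\hat U\in L^2$ be supported in the set $\Omega_\delta$ of {\rm(\ref{eq:Omega})},
and put $M=\sup_{\xi_0}\int_{|\xi-\xi_0|\le\delta}|\hat U|^2\,d\xi$. Then
\[
\|U\|_{L^4}^4\lesssim\delta^4\log(2/\delta)\,M\,\|U\|_{L^2}^2 .
\]
\end{lem}

\pf If $\delta$ is bounded below, then $\|U\|_{L^4}\lesssim\|U\|_{L^2}$ and
$\|U\|_{L^2}^2\lesssim M$. So let $\delta$ be small. Splitting $\hat U$ into
boundedly many pieces, we may assume that the angle $\alpha$ between $\xi'$ and
$\eta'$ is at most $1/2$ for all $\xi,\eta\in{\rm supp}\,\hat U$. By Plancherel's
theorem and the Schwarz inequality applied to $\hat U*\hat U$,
\[
\|U\|_{L^4}^4\lesssim\iint|\hat U(\xi)|^2|\hat U(\eta)|^2\,
\big|\Omega_\delta\cap(\xi+\eta-\Omega_\delta)\big|\,d\xi\,d\eta .
\]
We have $|\xi'+\eta'|=2\cos(\alpha/2)+O(\delta^2)$. If $\zeta$ lies in the
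intersection, the law of cosines shows that the angle $\phi$ between $\zeta'$ and
$\xi'+\eta'$ satisfies $\cos\phi=\cos(\alpha/2)+O(\delta^2)$. This confines $\phi$ to a
set of length $O(\delta^2/(\delta+\alpha))$. Also $|\zeta'|$ and $\zeta_3$ range over
intervals of lengths $O(\delta^2)$ and $O(\delta)$, and
$|\xi-\eta|\lesssim\delta+\alpha$. The intersection therefore has measure
$O(\delta^5/(\delta+|\xi-\eta|))$.

The part of $\Omega_\delta$ within distance $2^j\delta$ of $\xi$ is covered by
$O(2^j)$ balls of radius $\delta$. Hence
\[
\int\frac{|\hat U(\eta)|^2}{\delta+|\xi-\eta|}\,d\eta\lesssim\delta^{-1}M\log(2/\delta),
\]
and the lemma follows. \qed

\end{document}
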